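\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\gb}{\overline{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Def}{Def}
\begin{document}
\title{A Sharp Pinching Theorem for the Hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our main result is a scalar curvature rigidity theorem for the hemisphere with
an optimal upper bound on the curvature. The bound is a number $\kappa_n>2$,
defined in (\ref{kappa}) below.

\begin{theorem}
\label{main}Given $n\geq3$ and $K<\kappa_n$, there is $\varepsilon>0$ with the
following property. Assume that a compact connected Riemannian manifold
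$(M^n,g)$ with boundary $\Sigma$ satisfies

\begin{itemize}
\item $R\geq n(n-1)$,

\item $\Ric\geq(n-1-\varepsilon)g$ and $\sec\leq K$,

\item $\Sigma$ is totally geodesic and isometric to the unit sphere $\Sp^{n-1}$.
\end{itemize}

Then $(M,g)$ is the round hemisphere $\Sp^n_+$.
\end{theorem}

No larger constant is possible, even if the lower bound is placed on the
sectional curvature.

\begin{theorem}
\label{example}Given $n\geq3$, $K>\kappa_n$ and $\varepsilon>0$, there is a
smooth metric on $\Sp^n_+$ such that

\begin{itemize}
\item $R>n(n-1)$,

\item $1-\varepsilon\leq\sec\leq K$,

\item the boundary is totally geodesic and isometric to $\Sp^{n-1}$.
\end{itemize}
\end{theorem}

Here $R$ and $\sec$ are the scalar and sectional curvatures. To define the
constant, let $J=-\Delta_{\Sp^{n-1}}-(n-1)$ be the Jacobi operator of the
equator, and put
\begin{equation}
b_n=\sup\frac{\int_{\Sp^{n-1}}\eta J\eta}{\int_{\Sp^{n-1}}(J\eta)^2},\qquad
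\kappa_n=1+\frac{1}{(n-1)b_n},\label{kappa}
\end{equation}
where the supremum is over $\eta\in H^2(\Sp^{n-1})$ with $J\eta\geq0$,
$J\eta\not\equiv0$. We will see that
\[
\frac{2n}{n-1}<\kappa_n<\infty,\qquad\kappa_n<4\ \text{ if }n\geq7,\qquad
\limsup_{n\rightarrow\infty}\kappa_n<2.48.
\]
Thus Theorem \ref{main} holds with $K=2$ in every dimension, while for $n\geq7$
the metrics in Theorem \ref{example} can be taken strictly $1/4$-pinched.

The background of these results is the following spherical analogue of the
rigidity case of the positive mass theorem.

\begin{conjecture}
(Min-Oo) The round hemisphere is the only compact $n$-manifold with $R\geq
n(n-1)$ whose boundary is a totally geodesic copy of $\Sp^{n-1}$.
\end{conjecture}

Hang and Wang established a version for the Ricci curvature, and offered it as
evidence for the conjecture.

\begin{theorem}
\label{hw}(Hang--Wang \cite{HW}) A compact connected $n$-manifold with
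$\Ric\geq(n-1)g$ whose boundary is convex and isometric to $\Sp^{n-1}$ is the
round hemisphere.
\end{theorem}

Nevertheless Brendle, Marques and Neves \cite{BMN} disproved the conjecture for
all $n\geq3$. Their gluing construction controls the scalar curvature from
below and gives no other curvature bound. Much of the later work concerns caps
smaller than the hemisphere. These are locally rigid, by Brendle--Marques
\cite{BM} in a range of radii and by Gong--Wei \cite{GW} for all radii less
than $\pi/2$. Small caps are globally rigid by Zhang--Zhao \cite{ZZ}; see also
Mondal--Yau \cite{MY}.

We return to the hemisphere and ask where, between Theorem \ref{hw} and the
counterexamples, rigidity is lost. For Bishop's volume comparison the
corresponding question was raised by Bray \cite{B}. Jiang, Li and Wang
\cite{JLW} recently proved his conjecture: the comparison survives a small
decrease of the Ricci lower bound as long as $R\geq n(n-1)$ is kept. Theorem
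\ref{example} shows that Theorem \ref{hw} has no such extension. Theorem
\ref{main} shows that it does have one when the curvature stays below
$\kappa_n$.

The constant comes from a competition between two terms. Moving the equator
outward by $t\eta$ gains area $\frac{t^2}{2}\int\eta J\eta$ and creates mean
curvature $tJ\eta$. If $\sec\leq K$, this mean curvature can be removed at the
rate $\Lambda=(n-1)(K-1)$ at most, and removing it costs area
$\frac{t^2}{2\Lambda}\int(J\eta)^2$. In Section 2 we realize this balance and
prove Theorem \ref{example}. In Section 3 we show that no other deformation
does better. The key is a sharp trace inequality for transverse traceless
tensors. The outcome is an area bound, which also gives a special case of a
conjecture of Wang \cite{W}. Theorem \ref{main} is deduced in Section 4. We do
not settle the case $K=\kappa_n$ or Wang's conjecture in general, and our
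$\varepsilon$ is not explicit.

Throughout, $m=n-1$, and $\gb$, $\sigma$ are the standard metrics of $\Sp^n$,
$\Sp^m$. The outer unit normal is $\nu$, and $\Pi=\nabla\nu$ is the second
fundamental form. We write $V=x_{n+1}$, so that $\Sp^n_+=\{V\geq0\}$,
$\nabla^2V=-V\gb$, and $\nabla V=-\nu$ on the equator. For a function $f$ on
$\Sp^m$, $f_l$ is its component in the spherical harmonics of degree $l$, whose
eigenvalue is $\lambda_l=l(l+m-1)$, and $\Vert f\Vert$ is its $L^2$ norm.

\section{The counterexamples}

We begin with the estimates for $\kappa_n$ announced above.

\begin{lemma}
We have $0<b_n<\frac{1}{n+1}$ for $n\geq3$. For $n\geq4$,
\[
\kappa_n\leq1+\frac{105(n+1)(n+3)}{71n^2+60n-971}.
\]
\end{lemma}

\begin{proof}
The range of $J$ consists of the $\varphi\in L^2$ with $\varphi_1=0$, and for
$\varphi=J\eta$
\begin{equation}
\int\eta J\eta=\sum_{l\neq1}\frac{\Vert\varphi_l\Vert^2}{\lambda_l-m}.
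\label{spec}
\end{equation}
As $\lambda_2-m=n+1$, we get $b_n\leq\frac1{n+1}$. In case of equality a
normalized maximizing sequence would subconverge to a nonzero nonnegative
spherical harmonic of degree $2$, which is absurd. If $\varphi\geq0$ is even,
has integral $1$ and concentrates at two antipodal points, then (\ref{spec})
tends to $+\infty$, because point masses are not in $H^{-1}(\Sp^m)$ for
$m\geq2$. Hence $b_n>0$, as was first shown in \cite{BMN}. Finally
$\eta=x_1^4+\frac{12}{n+1}\left(x_1^2-\frac2m\right)$ satisfies
$J\eta=3(n+3)x_1^4$. From $\int x_1^{i}=\frac{n+i}{i+1}\int x_1^{i+2}$, for even
$i$, we obtain
\[
b_n\geq\frac{71n^2+60n-971}{105(n+3)(n^2-1)}.\qedhere
\]
\end{proof}

We now prove Theorem \ref{example}. Let $\Sigma$ be the equator and $D$ the
connection of $\sigma$. Fix $\Lambda$ with $1/b_n<\Lambda<m(K-1)$. Smoothing a
test function in (\ref{kappa}) by the heat flow, we find $\eta\in
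C^\infty(\Sigma)$ with $\varphi=J\eta>0$ and
$\int\eta\varphi>\Lambda^{-1}\int\varphi^2$. Choose a smooth compactly
supported function $\Phi$ on $[0,\infty)$ such that $\Phi''$ is nonincreasing,
$\Phi''=1$ on $[0,\frac12]$ and $\Phi'(0)=-1$. If $\Phi''$ is close to the
characteristic function of $[0,1]$, then $\Phi(0)$ is close to $\frac12$, so we
may assume
\begin{equation}
\int_\Sigma\eta\varphi>\frac{2\Phi(0)}{\Lambda}\int_\Sigma\varphi^2.
\label{gain}
\end{equation}
By monotonicity,
\begin{equation}
0\leq\Phi''\leq1,\qquad|\Phi|+|\Phi'|\leq C\Phi''.\label{Phi}
\end{equation}

The first step is the perturbation of \cite{BMN}, except that we leave the
boundary slightly too large.

\begin{lemma}
\label{first}There are $c>0$ and a smooth family of metrics $g_t$ on $\Sp^n_+$
with $g_0=\gb$ such that, for small $t$, $R(g_t)\geq nm+ct^2$ and
\[
g_t|_\Sigma=\Big(1+\frac{2\Phi(0)}{m\Lambda}t^2\varphi^2\Big)\sigma+O(t^3),
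\qquad\Pi_t=-t(D^2\eta+\eta\sigma)+O(t^2).
\]
\end{lemma}

\begin{proof}
Let $\psi_t$ be the flow of a vector field on $\Sp^n$ which equals $\eta\nu$ on
$\Sigma$. The second fundamental form of $\psi_t^*\gb$ has the stated
expansion, and $\psi_t^*\gb|_\Sigma=\sigma+t^2h_0+O(t^3)$, where
$\int_\Sigma\tr_\sigma h_0=\int_\Sigma\eta\varphi$ by the second variation of
area. Take a symmetric tensor $h$ on $\Sp^n_+$ whose restriction to $T\Sigma$
is $\frac{2\Phi(0)}{m\Lambda}\varphi^2\sigma-h_0$. The linearized scalar
curvature is $R'(h)=\dv\dv h-\Delta\tr h-m\tr h$. Integration by parts and
(\ref{gain}) give
\[
\int_{\Sp^n_+}VR'(h)=-\int_\Sigma\tr_\sigma h>0.
\]
Now $R'(v\gb)=-m(\Delta v+nv)$, and the Dirichlet kernel of $\Delta+n$ is
spanned by $V$. So by adding to $h$ a tensor $v\gb$ with $v|_\Sigma=0$ we can
make $R'(h)$ a positive constant. Put $g_t=\psi_t^*\gb+t^2h$.
\end{proof}

The second step removes $\Pi_t$ on two different scales: its traceless part in
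a layer of width about $\sqrt t$, and its trace in a layer of width about $t$.
In normal coordinates on a fixed collar $[0,\rho_0]\times\Sigma$ write
$g_t=d\rho^2+\gamma$, and denote $\partial_\rho$ by a prime. Then
\[
\gamma=\cos^2\rho\,\sigma+O(t\rho+t^2),\qquad\gamma'=O(\rho+t),\qquad
\gamma'|_{\rho=0}=-2\Pi_t.
\]
The tensor $U=\Pi_t-\frac{t\varphi}{m}\sigma$ satisfies $U=O(t)$ and
$\tr_\sigma U=O(t^2)$. For a constant $L>0$ to be chosen and small $t>0$, let
\[
\ell=\frac{t\varphi-Lt^2}{\Lambda},\qquad
P=Lt^{5/2}\,\Phi\Big(\frac{\rho}{\sqrt t}\Big)
+\Lambda\ell^2\,\Phi\Big(\frac\rho\ell\Big).
\]
At $\rho=0$ we have $P'=-t\varphi$, and by Lemma \ref{first}
\[
Z:=\Big(\sigma-\gamma+\frac2mP\sigma\Big)\Big|_{\rho=0}=O(t^{5/2})
\quad\text{in }C^2(\Sigma).
\]
Let $\zeta$ be a cutoff function equal to $1$ near $0$ and to $0$ on
$[\frac12,\infty)$. We replace $\gamma$ by
\[
\widetilde\gamma=\gamma+E_1+E_2+E_3,\qquad
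E_1=2\rho\,\zeta\Big(\frac{\rho}{\sqrt t}\Big)U,\quad E_2=-\frac2mP\sigma,\quad
E_3=\zeta\Big(\frac{\rho}{\rho_0}\Big)Z.
\]
This defines a smooth metric $\widetilde g$ on $\Sp^n_+$. At $\rho=0$ we have
$\widetilde\gamma=\sigma$ and $\widetilde\gamma'=0$, so the boundary is round
and totally geodesic.

The scalar curvature of any metric $d\rho^2+\gamma$ is
\[
R=R(\gamma)-\tr_\gamma\gamma''+\tfrac34|\gamma'|_\gamma^2
-\tfrac14(\tr_\gamma\gamma')^2.
\]
We add the three terms one at a time. The term $E_1$ is supported in
$\rho\leq\sqrt t/2$, where
\[
|E_1|+|DE_1|+|D^2E_1|=O(t^{3/2}),\qquad|E_1'|+|DE_1'|=O(t),\qquad
|E_1''|=O(t^{1/2}).
\]
In this region $\gamma'=O(t^{1/2})$ and
$\gamma+E_1=\cos^2\rho\,\sigma+O(t^{3/2})$. Since $\tr_\sigma U=O(t^2)$, it
follows that $\tr_{\gamma+E_1}E_1''=O(t^{3/2})$. Hence $E_1$ changes $R$ by at
most $C_0t^{3/2}$, where $C_0$ does not depend on $L$. We take $L=C_0$. Next,
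(\ref{Phi}) gives
\[
|P|+|DP|+|D^2P|+|P'|+|DP'|\leq C\sqrt t\,P'',\qquad
0\leq P''\leq\Lambda+Lt^{3/2}.
\]
Therefore $E_2$ increases $R$ by $(2+O(\sqrt t))P''\geq P''$, and this is at
least $Lt^{3/2}$ on the support of $E_1$. Finally $E_3=O(t^{5/2})$ in $C^2$.
Altogether
\[
R(\widetilde g)\geq nm+ct^2-O(t^{5/2})>nm.
\]

By the same estimates, $\widetilde\gamma-\cos^2\rho\,\sigma$ tends uniformly to
zero as $t\rightarrow0$, together with all its derivatives of order at most two
except the second derivative in $\rho$, which is $-\frac2mP''\sigma+o(1)$. So
the sectional curvature of a plane making an angle $\theta$ with
$\partial_\rho$ is
\[
1+\frac{P''}{m}\cos^2\theta+o(1).
\]
Outside the collar $\widetilde g=g_t$ converges smoothly to $\gb$. As
$1+\Lambda/m<K$, Theorem \ref{example} follows.

If we drop the term with $\Phi(0)$ in Lemma \ref{first} and the second term of
$P$, the same construction gives metrics with $R>n(n-1)$, round strictly convex
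boundary and $\sec\rightarrow1$. Thus, in contrast with Theorem \ref{hw},
convexity of the boundary would not be enough in Theorem \ref{main} for any
$K>1$.

\section{The almost round case}

Wang \cite{W} conjectured that $|\Sigma|\leq|\Sp^{n-1}|$ whenever
$\Ric\geq(n-1)g$ and $\Sigma$ is convex. In this section we prove an inequality
of this kind, with no assumption on the intrinsic geometry of the boundary.

\begin{theorem}
\label{area}Given $n\geq3$ and $K<\kappa_n$, there is $\varepsilon>0$ with the
following property. Assume that $(M^n,g)$ is compact and connected, has
nonempty totally geodesic boundary $\Sigma$, and satisfies

\begin{itemize}
\item $R\geq n(n-1)$,

\item $(n-1-\varepsilon)g\leq\Ric\leq(n-1)Kg$,

\item $|M|\geq|\Sp^n_+|-\varepsilon$.
\end{itemize}

Then $|\Sigma|\leq|\Sp^{n-1}|$, with equality only for the round hemisphere.
Among manifolds with $\Ric\geq(n-1)g$ the same is true for every $K<\infty$.
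\end{theorem}

In the rest of this section $\Sigma$ is the equator. Unless indicated
otherwise, norms, derivatives and measures are those of $\gb$, and integrals
are over $\Sp^n_+$. We put $X=\nabla V$ and
$\Def\xi=\frac12\mathcal{L}_\xi\gb$.

We first do the linear analysis. Fix an exponent $q>n$. Call a symmetric tensor
$k\in W^{2,q}(\Sp^n_+)$ \emph{admissible} if $\tr k=0$, $\dv k=0$ and
$k(\nu,e)=0$ for $e\in T\Sigma$. We always write $u=k(\nu,\nu)$ on $\Sigma$,
and
\[
\Vert k\Vert_*^2=\int V\left(|\nabla k|^2+2|k|^2\right).
\]
For any vector field $\xi$ and function $f$,
\begin{equation}
\int\langle k,\Def\xi+f\gb\rangle=\int_\Sigma u\langle\xi,\nu\rangle.
\label{pair}
\end{equation}
Taking $\xi=X$ and $\xi=V\nabla x_i-x_iX$ shows that $u_0=u_1=0$. Since
$\nabla_i\nabla_jk_{il}=nk_{jl}$, two integrations by parts give
\begin{equation}
\int V\,\nabla_ik_{jl}\nabla_jk_{il}=\int_\Sigma u^2-(n+1)\int V|k|^2.
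\label{cross}
\end{equation}
Integrating $\dv(V|k|^2X)=(1-(n+1)V^2)|k|^2+V\,X(|k|^2)$ gives
\begin{equation}
\int|k|^2\leq C\Vert k\Vert_*^2.\label{hardy}
\end{equation}

We need two identities for a smooth solution of $\Delta v=-cv$, with $c$
constant. Multiplying the equation by $Vv$ and by $Xv$, we get
\begin{align}
2\int V|\nabla v|^2+(n-2c)\int Vv^2&=\int_\Sigma v^2,\label{r1}\\
(n-2)\int V|\nabla v|^2-cn\int Vv^2&=\int_\Sigma\left(|Dv|^2-(\partial_\nu
v)^2-cv^2\right).\label{r2}
\end{align}

Let $Y$ be a spherical harmonic of degree $l\geq2$ with $\Vert Y\Vert=1$, and
let $\lambda=\lambda_l$. Separation of variables gives smooth solutions of
$\Delta p=0$ and $\Delta\omega=-n\omega$ on $\Sp^n_+$ with $p=\omega=Y$ on
$\Sigma$. Write $\partial_\nu p=AY$ and $\partial_\nu\omega=BY$, where $A$ and
$B$ depend only on $l$ and $n$, and $A=\int|\nabla p|^2>0$. The tensor
$E=\nabla^2\omega+\omega\gb$ is traceless and divergence free. Hence so is the
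divergence of $E(X)=\nabla(X\omega+V\omega)$ zero. The harmonic function
$X\omega+V\omega$ equals $-BY$ on $\Sigma$, and therefore
\begin{equation}
E(X)=-B\nabla p.\label{EX}
\end{equation}
On $\Sigma$ the equations give $\nabla^2p(\nu,\nu)=\lambda Y$ and
$E(\nu,\nu)=(\lambda-m)Y$. From the normal component of (\ref{EX}), and from
(\ref{r1}), (\ref{r2}) for $v=p$, we obtain
\begin{equation}
AB=\lambda-m,\qquad0<\lambda-A^2<\frac{m-1}{2}.\label{AB}
\end{equation}
In particular
\[
c_l:=\frac{mA}{B(\lambda-A^2)}=\frac{A^2}{\lambda-m}\cdot\frac{m}{\lambda-A^2}>2.
\]

Because its weight vanishes on $\Sigma$, the norm $\Vert k\Vert_*$ does not
control the whole boundary value of $k$. The next lemma says exactly how well it
controls the normal component.

\begin{lemma}
\label{trace}Every admissible $k$ satisfies
\[
\Vert k\Vert_*^2\geq\sum_{l\geq2}(1+c_l)\Vert u_l\Vert^2.
\]
\end{lemma}

\begin{proof}
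With the notation above, let
\[
k_Y=\frac mAVE+\frac BA\nabla^2p-E,\qquad
\xi=\frac mA(V\nabla\omega-\omega X)+\frac BA\nabla p-\nabla\omega.
\]
The tensor $k_Y$ is traceless. It is divergence free by (\ref{EX}) and
$\dv\nabla^2p=m\nabla p$. On $\Sigma$, for $e$ tangential,
\[
k_Y(\nu,e)=e\Big(\frac BA\partial_\nu p-\partial_\nu\omega\Big)=0,\qquad
k_Y(\nu,\nu)=\Big(\frac BA\lambda-AB\Big)Y=\frac{m}{c_l}Y.
\]
So $k_Y$ is admissible. Since $\Def(V\nabla\omega-\omega X)=VE$, we have
$\Def\xi=k_Y+\omega\gb$.

The linearization of $\Ric-mg$ at $\gb$ annihilates $\Def\xi$. It sends $k_Y$
to $\frac12\nabla^*\nabla k_Y+k_Y$ and $\omega\gb$ to $-\frac{n-2}{2}E$. Thus
\[
V(\nabla^*\nabla k_Y+2k_Y)=(n-2)VE=(n-2)\Def(V\nabla\omega-\omega X).
\]
Moreover $\mathcal{L}_X=\nabla_X-2V$ on $2$-tensors, so
$\mathcal{L}_X\mathcal{L}_\xi\gb=\mathcal{L}_{[X,\xi]}\gb+\mathcal{L}_\xi(-2V\gb)$
reads $\nabla_X\Def\xi=\Def[X,\xi]-\xi(V)\gb$. Hence $\nabla_Xk_Y$ differs from
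$\Def[X,\xi]$ by a multiple of $\gb$. On $\Sigma$,
\[
\langle[X,\xi],\nu\rangle=-\Def\xi(\nu,\nu)=-\Big(\frac m{c_l}+1\Big)Y.
\]
By (\ref{pair}), for every admissible $k$,
\[
\langle k,k_Y\rangle_*=\int\left\langle k,V(\nabla^*\nabla
k_Y+2k_Y)-\nabla_Xk_Y\right\rangle=\Big(m+\frac m{c_l}\Big)\int_\Sigma uY.
\]
In other words $\widetilde k_Y=\frac{c_l}{m}k_Y$ has normal component $Y$ and
$\langle k,\widetilde k_Y\rangle_*=(1+c_l)\int_\Sigma uY$. When $Y$ runs
through an orthonormal basis of the harmonics of degree at least $2$, the
tensors $\widetilde k_Y$ are therefore orthogonal, with $\Vert\widetilde
k_Y\Vert_*^2=1+c_l$. The lemma is now Bessel's inequality.
\end{proof}

For $w\in H^1(\Sp^n_+)$ and admissible $k$ define
\begin{align*}
Q(w,k)&=-\frac14\Vert k\Vert_*^2-m\int V\left((n-2)|\nabla
w|^2+2nw^2\right)+\int_\Sigma\Big(mw+\frac u2\Big)^2,\\
Q_1(w)&=-m\int V\left((n-2)|\nabla w|^2+2nw^2\right)+m^2\int_\Sigma w^2
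+m^2\sum_{l\geq2}\frac{\Vert w_l\Vert^2}{c_l},
\end{align*}
where $w_l$ refers to $w|_\Sigma$. The form $Q_1$ is continuous on $H^1$. We
apply Lemma \ref{trace}, once maximizing over each $u_l$ and once in the weaker
form $\Vert k\Vert_*^2\geq3\Vert u\Vert^2$. This gives
\begin{equation}
Q(w,k)\leq Q_1(w),\qquad
Q(w,k)\leq-\frac1{12}\Vert k\Vert_*^2+2m^2\int_\Sigma w^2.\label{QQ}
\end{equation}

\begin{lemma}
\label{value}Let $v\in H^1(\Sp^n_+)$ be a weak solution of $\Delta v=-nv$ with
$m\,\partial_\nu v=H\in L^2(\Sigma)$. Then $H=J\eta$ for some $\eta\in
H^2(\Sigma)$, and $Q_1(v)=\int_\Sigma\eta H$.
\end{lemma}

\begin{proof}
Testing with $x_1,\dots,x_n$ gives $H_1=0$, so $\eta$ exists. Expand $v$ in
spherical harmonics on the level sets of $V$. The expansion converges in $H^1$
and is orthogonal for $Q_1$ and for (\ref{spec}). So it suffices to treat
$v=V$, $v=x_i$ with $i\leq n$, and $v=\omega$. For these, $(n-2)$ times
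(\ref{r1}) minus (\ref{r2}) gives
\[
\int V\left((n-2)|\nabla v|^2+2nv^2\right)
=\int_\Sigma\left(2mv^2-|Dv|^2+(\partial_\nu v)^2\right).
\]
Hence $Q_1(V)=-m|\Sp^m|$ and $Q_1(x_i)=0$, while by (\ref{AB})
\[
Q_1(\omega)=m\Big(\lambda-m-B^2+\frac BA(\lambda-A^2)\Big)
=\frac{m^2B}{A}=\frac{(mB)^2}{\lambda-m}.
\]
In the three cases $H=-m$, $0$ and $mBY$, and the values agree with
(\ref{spec}).
\end{proof}

We turn to the proof of Theorem \ref{area}. We may assume $K>1$. If the theorem
fails, there are manifolds $(M_j,g_j)$, none of them the round hemisphere,
which satisfy the hypotheses with $\varepsilon_j\rightarrow0$ and have
$|\partial M_j|\geq|\Sp^m|$. We pass to subsequences freely.

A metric $g$ on $\Sp^n$ near $\gb$ can be written uniquely as
\begin{equation}
g=e^{2w}\widehat g,\qquad dv_{\widehat g}=dv_{\gb},\qquad
T:=\widehat g^{-1}=(1+\tau)\gb-k,\qquad\tr k=0,\label{split}
\end{equation}
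with indices moved by $\gb$. As $\det T=1$, $\tau$ is a smooth function of $k$,
and
\begin{equation}
\tau=\frac{|k|^2}{2n}+O(|k|^3),\qquad|\nabla\tau|\leq C|k||\nabla k|.
\label{tau}
\end{equation}

\begin{lemma}
\label{gauge}The double of $M_j$ can be identified with $\Sp^n$, and $M_j$ with
$\Sp^n_+$, so that $g_j\in W^{2,q}$ is invariant under the reflection $\iota$
in $\Sigma$, $g_j\rightarrow\gb$ in $C^1$, and in (\ref{split})
\[
\dv k=0,\qquad\int_{\Sp^n}wx_i=0\quad(1\leq i\leq n+1).
\]
\end{lemma}

\begin{proof}
The doubled metric is $C^2$, since the boundary is totally geodesic. By
Anderson \cite[Theorem 1.2]{A}, closed $n$-manifolds with $mg\leq\Ric\leq Cg$
whose volumes tend to $|\Sp^n|$ converge to $\Sp^n$ in $C^{1,\alpha}$; the
proof, in harmonic coordinates, applies to $C^2$ metrics. We use this after
scaling by factors tending to $1$. So we may regard the doubles as $C^2$
metrics $g_j$ on $\Sp^n$ converging to $\gb$ in $C^{1,\alpha}$.

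The reflections $\iota_j$ of the doubles are isometries. By the transformation
law of the Christoffel symbols they converge in $C^{2,\alpha}$, after
decreasing $\alpha$, to an isometry of $\gb$. The limit has a fixed point at
which its differential is a hyperplane reflection, so after a rotation it is
$\iota$. The maps $x\mapsto(x+\iota\iota_jx)/|x+\iota\iota_jx|$ tend to the
identity in $C^{2,\alpha}$ and conjugate $\iota_j$ to $\iota$. We may therefore
assume $\iota_j=\iota$. All metrics and vector fields in the rest of the proof
are $\iota$-invariant.

For a small vector field $\xi$ let $F(x)=(x+\xi)/|x+\xi|$, and let $w,k$ be the
data (\ref{split}) of $F_*g$. Let $\mathcal{E}(g,\xi)(x)$ be the projection of
$(\dv k)(F(x))$ to $T_x\Sp^n$. By the chain rule this is a smooth function of
the $1$-jet of $g$ and the $2$-jet of $\xi$, affine in $\nabla^2\xi$. Let
$\mathcal{C}$ be the space of conformal Killing fields and $\mathcal{P}$ the
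$L^2$ projection onto $\mathcal{C}^\perp$. Changing variables in the integrals,
we see that
\[
(g,\xi)\longmapsto\Big(\mathcal{P}\mathcal{E}(g,\xi),\ \int_{\Sp^n}wx_1,\dots,
\int_{\Sp^n}wx_n\Big)
\]
is smooth near $(\gb,0)$ as a map $C^{1,\alpha}\times
C^{2,\alpha}\rightarrow(C^\alpha\cap\mathcal{C}^\perp)\times\mathbb{R}^n$. For
$g=\gb$ and to first order in $\xi$, we have $w=-\frac1n\dv\xi$, and $k$ is the
traceless part of $-2\Def\xi$. The resulting operator $\xi\mapsto\dv k$ is
elliptic and self-adjoint with kernel $\mathcal{C}$, and $\xi=\nabla x_i$ gives
$w=x_i$. So the derivative in $\xi$ is an isomorphism on the fields orthogonal
to the Killing fields.

The implicit function theorem now gives $\xi_j\rightarrow0$ in $C^{2,\alpha}$
for which the $n$ integrals vanish and $Z_j=\mathcal{E}(g_j,\xi_j)$ lies in the
finite dimensional space $\mathcal{C}$. Since $k$ is traceless,
\[
0=\int_{\Sp^n}\langle\dv k,Z_j\rangle=(1+o(1))\int_{\Sp^n}|Z_j|^2.
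\]
Thus $Z_j=0$ and $\dv k=0$. The integral of $wx_{n+1}$ vanishes by symmetry.
Finally $g_j\in C^2$, so elliptic regularity for $\mathcal{E}(g_j,\xi_j)=0$
gives $\xi_j\in W^{3,q}$, and the new metric is in $W^{2,q}$.
\end{proof}

We drop the index $j$. By symmetry $k$ is admissible. Put
$\mu=R(g)-nm$, which is nonnegative and uniformly bounded. Weighting the scalar
curvature by $V$ goes back to \cite{FM,BM}, and the left side of the next
formula is a variant of the functional used in \cite{BMN}. What matters here is
that the error is small relative to the degenerate norm, although the curvature
of $g$ need not be close to $1$.

\begin{lemma}
\label{expand}As $j\rightarrow\infty$,
\[
\int Ve^{2w}\mu+2\left(|\Sigma|_g-|\Sp^m|\right)
=Q(w,k)+o\left(\Vert w\Vert_{H^1}^2+\Vert k\Vert_*^2\right).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the difference of the connections of $\widehat g$ and $\gb$.
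The volume forms agree, so $\Gamma^i_{ij}=0$ and
$T^{ij}\Gamma^l_{ij}=-\nabla_iT^{il}$. Contracting
$\Ric(\widehat g)_{ij}=m\gb_{ij}+\nabla_l\Gamma^l_{ij}-\Gamma^l_{ir}\Gamma^r_{jl}$
with $T$ yields
\begin{equation}
R(\widehat g)=m\tr T-\dv\dv T+G,\label{Rhat}
\end{equation}
where
\[
G=T^{ij}\Gamma^l_{ir}\Gamma^r_{jl}=-\tfrac14|\nabla
k|^2+\tfrac12\nabla_ik_{jl}\nabla_jk_{il}+O(|k||\nabla k|^2).
\]
The conformal change formula is
\begin{equation}
e^{2w}(nm+\mu)=R(\widehat g)-2m\dv(T\nabla w)-m(n-2)T(\nabla w,\nabla w).
\label{conf}
\end{equation}

Write $\approx$ for equality up to the error in the statement. On $\Sigma$ let
$\vartheta=T(\nu,\nu)-1=\tau-u$. Since $k\rightarrow0$ in $C^1$, (\ref{hardy})
and (\ref{tau}) give
\[
\int_\Sigma\tau^2\leq C\int\left(|k|^4+|k|^3|\nabla k|\right)\approx0,\qquad
\int|\tau||\nabla w|\approx0.
\]
Recall also that $\Vert u\Vert\leq\Vert k\Vert_*$. We have $\int V\dv\dv
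T=-\int V\tr T+\int_\Sigma(1+\vartheta)$ and $n\int V=|\Sp^m|$. So by
(\ref{Rhat}), (\ref{tau}) and (\ref{cross}),
\[
\int V(R(\widehat g)-nm)=\int V(n^2\tau+G)-\int_\Sigma\vartheta
\approx-\frac14\Vert k\Vert_*^2+\int_\Sigma\Big(\frac{u^2}2-\vartheta\Big).
\]
As $k(X)$ is divergence free,
\[
\int V\dv(T\nabla w)=-\int T(X,\nabla w)\approx-n\int Vw+\int_\Sigma w(1-u).
\]
Inserting both into (\ref{conf}) and expanding $e^{2w}$, we find
\begin{align*}
\int Ve^{2w}\mu\approx&-\frac14\Vert k\Vert_*^2-m\int V\left((n-2)|\nabla
w|^2+2nw^2\right)\\
&+\int_\Sigma\Big(\frac{u^2}{2}+2mwu-2mw-\vartheta\Big).
\end{align*}
The area element of $\Sigma$ is $e^{mw}\sqrt{1+\vartheta}$, whence
\[
2\left(|\Sigma|_g-|\Sp^m|\right)\approx\int_\Sigma\Big(2mw+\vartheta+m^2w^2-mwu
-\frac{u^2}{4}\Big).
\]
It remains to add the last two formulas.
\end{proof}

Both terms on the left in Lemma \ref{expand} are nonnegative. With $a=\Vert
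w\Vert_{H^1(\Sp^n)}$, the second inequality in (\ref{QQ}) therefore gives, for
large $j$,
\begin{equation}
\Vert k\Vert_*^2+\int V\mu\leq Ca^2.\label{apriori}
\end{equation}
If $a=0$, then $g=\gb$, which we have excluded. So $a>0$, and $a\rightarrow0$.

\begin{lemma}
\label{limit}There is $\eta\in H^2(\Sigma)$ with $H=J\eta\geq0$,
$H\not\equiv0$, such that $a^{-1}\int\mu\psi\rightarrow2\int_\Sigma H\psi$ for
every smooth $\psi$, and
\[
\limsup a^{-2}\int V\mu\leq\int_\Sigma\eta H.
\]
\end{lemma}

\begin{proof}
Use coordinates $(y,V)$, $y\in\Sigma$, on the band $|V|\leq\frac12$. For a
bounded function $f$ on $\Sp^n$, splitting a $V$-integral at $|V|=s$ and
optimizing in $s$ gives
\begin{equation}
\Big(\int_{-1/2}^{1/2}|f|\,dV\Big)^2\leq8\Vert
f\Vert_\infty\int_{-1/2}^{1/2}|Vf|\,dV.\label{fiber}
\end{equation}
Also $\int_\Sigma\sup_{|V|\leq1/2}\psi^2\,dy\leq
C\Vert\psi\Vert_{L^2}\Vert\psi\Vert_{H^1}$, while outside the band
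$f^2\leq2\Vert f\Vert_\infty|Vf|$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Big(\int_{\Sp^n}f\psi\Big)^2\leq C\,\Vert f\Vert_\infty\,
\Vert\psi\Vert_{L^2}\Vert\psi\Vert_{H^1}\int_{\Sp^n}|Vf|.\label{layer}
\end{equation}

By (\ref{fiber}) and (\ref{apriori}), the functions
$\frac1{2a}\int_0^{1/2}\mu\,dV$ are bounded in $L^2(\Sigma)$. Let $H\geq0$ be a
weak limit. Since $a^{-1}\int V\mu\rightarrow0$, the stated convergence of
$\mu/a$ holds.

We have $\dv\dv T=\Delta\tau$, so (\ref{Rhat}) and (\ref{conf}) give, on
$\Sp^n$,
\[
-2m(\Delta w+nw)=\mu+f+\dv\big(\nabla\tau+2m(T-\gb)\nabla w\big),
\]
where
\[
f=(e^{2w}-1)\mu+nm(e^{2w}-1-2w-\tau)-G+m(n-2)T(\nabla w,\nabla w).
\]
Here $\Vert f\Vert_\infty\rightarrow0$ and $\int_{\Sp^n}|Vf|\leq Ca^2$. The
vector field under the divergence is $o(a)$ in $L^2$, by (\ref{tau}),
(\ref{hardy}) and $\Vert k\Vert_{C^1}\rightarrow0$. In view of (\ref{layer}),
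$v_j=w/a$ satisfies
\[
-2m(\Delta v_j+nv_j)=\mu/a+o(1)\quad\text{in }H^{-1}(\Sp^n).
\]
Let $v_j\rightarrow v$ weakly in $H^1$ and strongly in $L^2$, and test the
equation with $v_j-v$. The right side tends to zero by (\ref{layer}) and
(\ref{apriori}), so the convergence is strong in $H^1$. Thus $v$ is even,
nonzero and orthogonal to $x_1,\dots,x_{n+1}$. On $\Sp^n_+$ it is a weak
solution of $\Delta v=-nv$, $m\,\partial_\nu v=H$. If $H$ vanished, $v$ would
be a first eigenfunction of $\Sp^n$, contrary to the orthogonality. Finally,
Lemma \ref{expand}, (\ref{QQ}) and Lemma \ref{value} give
\[
\limsup a^{-2}\int V\mu\leq\lim Q_1(v_j)=Q_1(v)=\int_\Sigma\eta H.\qedhere
\]
\end{proof}

The value of the upper curvature bound enters only in the next lemma.

\begin{lemma}
\label{cost}With $\Lambda=m(K-1)$, we have $\liminf a^{-2}\int
V\mu\geq\Lambda^{-1}\int_\Sigma H^2$.
\end{lemma}

\begin{proof}
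Let $N$ be the $g$-unit normal of the level sets of $V$ in the band $0\leq
V\leq\frac12$, and let $W=R(g)-2\Ric(N,N)-m(m-1)$. Then
\[
\mu=2(\Ric(N,N)-m)+W\leq2\Lambda+W.
\]
By the Gauss equation, second derivatives of $g$ enter $W$ only through the
scalar curvature of the level sets. So in local coordinates $(y^1,\dots,y^m,V)$
we can write $W=W^0+\sum_i\partial_{y^i}W^i$, where $W^0,\dots,W^m$ are smooth
functions of the $1$-jet of $g$. As $W=0$ for $\gb$, we may subtract their
values at $\gb$. They then tend to zero uniformly.

Given a smooth $\psi\geq0$ on $\Sigma$, put $\theta=\max\{a\psi(y)-V,0\}$. Both
$\theta$ and its $y$-derivatives are $O(a)$, and its support has volume $O(a)$.
Using a partition of unity on $\Sigma$ and integrating by parts in $y$, we get
$\int\theta W=o(a^2)$. Hence
\[
\int\theta\mu\leq2\Lambda\int\theta+o(a^2)=\Lambda a^2\int_\Sigma\psi^2+o(a^2).
\]
Since $V\geq a\psi-\theta$ on the band and $\mu\geq0$,
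\[
\liminf a^{-2}\int V\mu\geq\int_\Sigma\left(2H\psi-\Lambda\psi^2\right).
\]
Now let $\psi\rightarrow H/\Lambda$ in $L^2$.
\end{proof}

Lemmas \ref{limit} and \ref{cost} together say that
\begin{equation}
0<\frac1\Lambda\int_\Sigma H^2\leq\int_\Sigma\eta H\leq b_n\int_\Sigma H^2.
\label{final}
\end{equation}
This forces $K\geq\kappa_n$, and the first assertion of Theorem \ref{area} is
proved.

For the second assertion, suppose $S=\Ric-mg\geq0$. Since $\tr_gS=\mu$, the
tensors $S/a$ converge as measures on $\Sp^n$ to a measure on $\Sigma$ with
density $2s$, where $s\geq0$ and $\tr s=2H$. The contracted Bianchi identity,
which extends to $W^{2,q}$ metrics by approximation, says that
$\int_{\Sp^n}\langle S-\frac\mu2g,\nabla^g\xi\rangle_g\,dv_g=0$ for smooth
$\xi$. As $g\rightarrow\gb$ in $C^1$, we obtain
\[
\int_\Sigma\langle s-H\gb,\nabla\xi\rangle=0.
\]
The choice $\xi=\psi VX$ shows that $s(\nu,\nu)=H$. So the tangential part $s'$
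of $s$ is nonnegative with trace $H$, and $|s'|\leq H$. The choice
$\xi=\nabla\psi$, with $\psi$ even, gives $\int_\Sigma\langle
s'-H\sigma,D^2\psi\rangle=0$. By density this holds for $\psi=\eta$. With
$\Theta=-(D^2\eta+\eta\sigma)$ it follows that
\[
\int_\Sigma\langle s',\Theta\rangle=\int_\Sigma H^2+(m-1)\int_\Sigma\eta H
=\int_\Sigma|\Theta|^2,
\]
the second equality being the Bochner formula on $\Sp^m$. Thus
$\Vert\Theta\Vert\leq\Vert s'\Vert\leq\Vert H\Vert$, and so $\int_\Sigma\eta
H\leq0$. This contradicts (\ref{final}) and completes the proof of Theorem
\ref{area}.

\section{The proof of the main theorem}

We may again assume $K>1$. Let $(M_j,g_j)$ satisfy the hypotheses of Theorem
\ref{main} with $\varepsilon_j\rightarrow0$. Then $\Ric\leq mKg_j$ and
$|\partial M_j|=|\Sp^m|$. By Theorem \ref{area}, it is enough to show that
along a subsequence
\begin{equation}
\liminf|M_j|\geq|\Sp^n_+|.\label{vol}
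\end{equation}
We do this by running the argument of \cite{HW} on a limit of the $M_j$. The
first point is that the sequence does not collapse.

\begin{lemma}
For large $j$, the distance $d$ from $\partial M_j$ to its cut locus is at
least $\pi/(2\sqrt K)$.
\end{lemma}

\begin{proof}
By the Rauch comparison theorem there is no focal point at distance less than
$\pi/(2\sqrt K)$. So if $d<\pi/(2\sqrt K)$, a nearest cut point $x$ is reached
by two distinct normal geodesics of length $d$. They define two smooth branches
$\rho_1,\rho_2$ of the distance to the boundary near $x$. By the definition of
$d$, the function $\rho_1+\rho_2$ restricted to the hypersurface
$\{\rho_1=\rho_2\}$ has a minimum at $x$. Hence $\nabla\rho_1=-\nabla\rho_2$ at
$x$, and $\nabla^2(\rho_1+\rho_2)\geq0$ on $(\nabla\rho_1)^\perp$. As
$\nabla^2\rho_i(\nabla\rho_i,\cdot)=0$, we get $\Delta(\rho_1+\rho_2)(x)\geq0$.
But $\Ric>0$ and $\Pi=0$, so the Riccati equation gives $\Delta\rho_i(x)<0$.
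\end{proof}

The Jacobian of the normal exponential map is at least $\cos^m(\sqrt K\rho)$ on
this collar, so $|M_j|$ is bounded below. The doubles $N_j$ have bounded
sectional curvature, and bounded diameter by the theorem of Myers. By Cheeger's
lemma their injectivity radii are bounded below. We can now apply the
compactness theorem of \cite[Theorem 3.1]{AKKLT}. It gives $C^{1,\alpha}$
precompactness for compact manifolds with boundary under bounds on the diameter,
the Ricci curvatures of the manifold and of its boundary, and the Lipschitz norm
of the mean curvature, together with lower bounds on the interior injectivity
radius, the injectivity radius of the boundary and the width of the normal
collar. Thus we may assume that the $g_j$ live on a fixed manifold $M$ with
boundary $\Sigma$ and converge in $C^{1,\alpha}$ to a metric $g$. After
decreasing $\alpha$, the isometries $F_j:(\Sigma,g_j)\rightarrow\Sp^m$ converge
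in $C^{2,\alpha}$.

\begin{lemma}
\label{diam}$\liminf\operatorname{diam}N_j\geq\pi$.
\end{lemma}

\begin{proof}
Let $u_j\geq0$ be the first Dirichlet eigenfunction of $g_j$, with unit $L^2$
norm and eigenvalue $\beta_j$. Reilly's formula \cite{R} gives
\begin{equation}
\int_M\Big|\nabla^2u_j+\frac{\beta_j}{n}u_jg_j\Big|^2
\leq\Big(\frac mn\beta_j-m+\varepsilon_j\Big)\beta_j.\label{reilly}
\end{equation}
So the first Dirichlet eigenvalue $\beta=\lim\beta_j$ of $g$ is at least $n$.

Suppose $\beta=n$. By the Schauder estimates $u_j\rightarrow u$ in $C^2$, and
$\nabla^2u=-ug$ by (\ref{reilly}). Then $|\nabla u|^2+u^2$ is constant, and we
scale $u$ so that the constant is $1$. The maximum of $u$ is interior and
equals $1$. We extend $u$ to the double as an odd function.

Suppose $\beta>n$. For a unit vector $e\in\mathbb{R}^n$ and large $j$, let
$u_j$ now be the solution of
\[
\Delta_{g_j}u_j=-nu_j\ \text{ on }M,\qquad u_j=f_j:=\langle e,F_j\rangle
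\ \text{ on }\Sigma.
\]
Again $u_j\rightarrow u$ in $C^2$. Put $\phi_j=|\nabla u_j|^2+u_j^2$ and
$\chi_j=\partial_\nu u_j$. As in \cite{HW}, the Bochner formula gives
$\Delta\phi_j\geq-2\varepsilon_j|\nabla u_j|^2$. From $\Pi=0$,
$\Delta_\Sigma f_j=-mf_j$ and $|\nabla_\Sigma f_j|^2+f_j^2=1$ we get
$\nabla^2u_j(\nu,\nu)=-f_j$, and then
\[
\phi_j=1+\chi_j^2,\qquad\partial_\nu\phi_j=2\langle\nabla_\Sigma
f_j,\nabla_\Sigma\chi_j\rangle\qquad\text{on }\Sigma.
\]
The $C^1$ limits $\phi$, $\chi$, $f$ satisfy the same boundary identities, and
$\phi$ is weakly subharmonic.

We claim that $\chi$ is constant. If not, let $x$ be a maximum point of
$\chi^2$. There $\nabla_\Sigma\chi=0$, and so $\partial_\nu\phi(x)=0$. On the
other hand $\phi$ lies below the harmonic function with the same boundary
values, which is nonconstant and has its maximum at $x$. The Hopf lemma
\cite[Lemma 3.4]{GT}, applied to that function, gives $\partial_\nu\phi(x)>0$.
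This proves the claim. The constant $\chi$ depends linearly on $e$, so it
vanishes for some $e$. For this choice $\phi\leq1$ on $M$, and $u$ takes the
values $\pm1$ on $\Sigma$. We extend $u$ to the double as an even function.

In both cases we have a continuous function $u$ on the double which takes the
values $\pm1$ and satisfies $|\nabla u|_g^2\leq1-u^2$ on each half. Then
$\arccos u$ is $(1+o(1))$-Lipschitz on $N_j$ and has oscillation $\pi$.
\end{proof}

We finish as in Shiohama's proof \cite{S} of the maximal diameter theorem. Let
$x_j,y_j\in N_j$ realize the diameter $d_j$, and let $v(r)$ be the volume of a
ball of radius $r$ in $\Sp^n$. Fix a small $r>0$. The balls $B(x_j,r)$ and
$B(y_j,d_j-r)$ are disjoint. By Lemma \ref{diam} and the Bishop--Gromov
inequality, the second has volume at least
$\left(1-v(r)/|\Sp^n|-o(1)\right)|N_j|$. By the bounds on the curvature and the
injectivity radius, the first has volume at least $(1-Cr^2)v(r)$. Therefore
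\[
\Big(\frac{v(r)}{|\Sp^n|}+o(1)\Big)|N_j|\geq(1-Cr^2)v(r).
\]
Letting $j\rightarrow\infty$ and then $r\rightarrow0$, we obtain
$\liminf|N_j|\geq|\Sp^n|$. This is (\ref{vol}), and Theorem \ref{main} is
proved.

\end{document}
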